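\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Wegner estimate for Landau-breather Hamiltonians]{An elementary proof of the Wegner estimate for Landau-breather Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Wegner estimate of T\"aufer and Veseli\'c for the Landau Hamiltonian with a random breather potential.
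It rests on two integrations by parts and requires neither estimates on Landau projectors nor the theory of the spectral shift function.
The weak coupling assumption turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

A Wegner estimate says that a random Schr\"odinger operator in a finite box has, on average, few eigenvalues in any given short energy interval.
It is one of the inputs for proofs of localization and, if it is linear in the volume, it provides a modulus of continuity for the integrated density of states (IDS).

This note is about the Landau-breather Hamiltonian
\begin{equation}\label{eq:model}
 H_B^\omega = (-i\nabla - A)^2 + \lambda V_\omega,
 \quad A(x) = \frac B2 (x_2,-x_1),
 \quad V_\omega(x) = \sum_{j\in\ZZ^2} u\Big(\frac{x-j}{\omega_j}\Big).
\end{equation}
For small $\lambda>0$, T\"aufer and Veseli\'c \cite{TV16} bounded the expected number of eigenvalues in an interval $I$, on a square of side $L$, by $C|I|^\theta L^2$ for every $\theta\in(0,1)$.
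We give a simpler proof of their theorem.
With no extra work it covers every $\lambda>0$ and replaces $|I|^\theta$ by $|I|\log^2(2+1/|I|)$, see Theorem~\ref{thm:Wegner}.

Let us describe what is simplified.
Before averaging over $\omega$, the proof in \cite{TV16} needs three ingredients.
The first is a scale free unique continuation principle (UCP) for Landau projectors on a torus.
It is deduced from \cite[Lemma~5.3]{GKS07}, which builds on \cite{CHKR04} and \cite{RW02}.
The second is a trace inequality which carries the UCP over to the perturbed operator, and which forces $\lambda$ to be small.
The third is a bound on the effect of a single site, taken from the spectral shift estimates in \cite[Appendix~A]{CHK03}.
Today the first ingredient can be replaced by the spectral inequality of Pfeiffer and T\"aufer \cite{PT23}, see also \cite{OT26}, whose proof uses magnetic Bernstein inequalities of all orders and Kovrijkine's method.
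This too concerns the unperturbed operator, so the other two ingredients remain.

We replace the first two ingredients by Lemma~\ref{lem:ucp}, a UCP for the eigenfunctions of the perturbed operator itself.
Up to a constant, the Landau Hamiltonian is a product of two first order operators.
Each of them obeys a weighted inequality which comes from a single commutator and involves only $B$, not the unbounded vector potential.
A sum of Gaussians serves as a weight on the whole torus.
The third ingredient is replaced by Theorem~\ref{thm:trace}.
There the min-max principle leads to a finite matrix $P\zeta^2P$, where $P$ is a spectral projector and $\zeta$ a cutoff function.
If $\psi$ runs through its eigenvectors with eigenvalue above $1$, the functions $\zeta\psi$ are orthogonal, live in a fixed disc and have controlled kinetic energy.
Hence there are few of them.
Beyond this we only use textbook facts, such as the Hellmann--Feynman formula.

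Several ideas are borrowed from earlier work.
The weighted inequality \eqref{eq:Carleman} is the magnetic form of the classical Carleman--H\"ormander inequality for $\bar\partial$, cf.~\cite[Lemma~3.2]{LM19}.
Weights adapted to a relatively dense set were used for sampling in Fock spaces in \cite{BO95} and for global elliptic Carleman estimates in \cite{LRM16}.
Theorem~\ref{thm:trace} is an analogue on the torus of a bound in \cite{HKNSV06}, proved there with the Feynman--Kac--It\^o formula.
Our proof of it takes the decomposition into rank one perturbations from \cite{CHN01,HS02} and the use of Bessel's inequality from \cite{LY83}.
Eigenvalues are lifted by means of a UCP for eigenfunctions as in \cite{RMV13}.
The final telescoping sum is that of \cite{HKNSV06}, which was adapted to breather potentials in \cite{TV15,NTTV18}.

Section~\ref{sec:result} states the result, Section~\ref{sec:ucp} proves the UCP, and Section~\ref{sec:proof} contains the trace bound and the averaging.

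\section{Notation and main result}\label{sec:result}

We write $\Lambda_L(x)=x+(-L/2,L/2)^2$, $\Lambda_L=\Lambda_L(0)$, and $B(x,r)$ for the open disc with center $x$ and radius $r$.
Fix $B>0$.
As in \cite{TV16}, side lengths are taken from $\NN_B=L_B\NN$, where $L_B=2\lceil\sqrt{B/(4\pi)}\,\rceil\sqrt{4\pi/B}$, so that $BL^2\in4\pi\NN$.

Periodic boundary conditions are the usual magnetic ones.
For $L\in\NN_B$, let $\cH_L^k$ be the space of all $f\in H^k_{\mathrm{loc}}(\RR^2)$ with
\[
 f(x)=\euler^{iA(a)\cdot x}f(x-a)\quad\text{for all } a\in L\ZZ^2.
\]
Smooth functions are dense in $\cH_L^k$, and we identify $\cH_L^0$ with $L^2(\Lambda_L)$.
Norms, scalar products and integrals refer to $\Lambda_L$ unless indicated otherwise, and \emph{periodic} means $L\ZZ^2$-periodic.
The components of $D=(D_1,D_2)=-i\nabla-A$ map $\cH_L^k$ to $\cH_L^{k-1}$.
They are symmetric, because $\bar fg$ is periodic for $f,g\in\cH_L^1$.
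The operator $H_{B,L}=D_1^2+D_2^2$ with domain $\cH_L^2$ is self-adjoint and non-negative and has compact resolvent.

Let $\omega_j$, $j\in\ZZ^2$, be independent random variables with common distribution $\mu$, which has a bounded density $\nu_\mu$ and is supported in $[\omega_-,\omega_+]\subset(0,1/2)$.
For $u\colon\RR^2\to[0,\infty)$ put $u_t(x)=u(x/t)$.
The hypotheses of \cite{TV16} are:
\begin{enumerate}[(i)]
 \item $u$ is a bounded measurable function of compact support.
 \item For each $t\in[\omega_-,\omega_+]$, the derivative $\dot u_t(x)=\partial_tu_t(x)$ exists for almost all $x$.
 \item There are $C_u,r>0$ and points $x_0(t)\in\Lambda_1$ such that $\dot u_t\geq C_u\chi_{B(x_0(t),r)}$ almost everywhere, for each $t\in[\omega_-,\omega_+]$.
\end{enumerate}
As in \cite{TV16}, (iii) is meant as a monotonicity assumption, that is, the derivative controls the increments:
\begin{equation}\label{eq:increment}
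 u_t-u_s\geq\int_s^t\dot u_\tau\,\drm\tau
 \quad\text{almost everywhere, for }\omega_-\leq s\leq t\leq\omega_+ ,
\end{equation}
see Remark~\ref{rem:hyp}.
With $V_\omega=\sum_{j\in\ZZ^2} u_{\omega_j}(\cdot-j)$ we set $H_{B,L}^\omega=H_{B,L}+\lambda V_\omega$ on $L^2(\Lambda_L)$.

\begin{theorem}[Wegner estimate]\label{thm:Wegner}
Let $u$ and $\mu$ be as above, and let $B>0$, $E_0\in\RR$ and $\lambda_0>0$ be arbitrary.
There are $C_W=C_W(B,E_0,\lambda_0,u,\mu)$ and $L_0=L_0(B,u)\in\NN_B$ such that
\begin{equation}\label{eq:Wegner}
 \EE\big[\Tr\chi_I(H_{B,L}^\omega)\big]
 \leq C_W\,\frac{|I|}{\lambda}\,\log^2\Big(2+\frac{\lambda}{|I|}\Big)\,L^2
\end{equation}
whenever $0<\lambda\leq\lambda_0$, $L_0\leq L\in\NN_B$, and $I\subset(-\infty,E_0]$ is an interval with $0<|I|\leq B/2$.
In particular, for every $\lambda>0$ and $\theta\in(0,1)$ there is a constant $C$ such that
\begin{equation}\label{eq:Hoelder}
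 \EE\big[\Tr\chi_I(H_{B,L}^\omega)\big]\leq C\,|I|^\theta L^2
\end{equation}
for all these $L$ and all intervals $I\subset(-\infty,E_0]$ with $|I|\leq B/2$.
\end{theorem}

The main theorem of \cite{TV16} is \eqref{eq:Hoelder} for $\lambda$ below a certain threshold.

The IDS is the non-random distribution function which, at its points of continuity $E$, is the almost sure limit of $L^{-2}\Tr\chi_{(-\infty,E]}(H_{B,L}^\omega)$ as $L\to\infty$.
Thus \eqref{eq:Hoelder} and Fatou's lemma give:

\begin{corollary}
For every $\lambda>0$, the IDS of \eqref{eq:model} is locally H\"older continuous with every exponent $\theta\in(0,1)$.
\end{corollary}

\begin{remark}\label{rem:hyp}
The proof in \cite{TV16} applies the chain rule and the fundamental theorem of calculus in $\omega_j$.
It thereby treats $u_t$ as the integral of $\dot u_t$, which is \eqref{eq:increment} with equality.
The inequality \eqref{eq:increment} is less restrictive: by Lebesgue's theorem it holds as soon as $t\mapsto u_t(x)$ is non-decreasing, so upward jumps are allowed.
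A merely pointwise reading of (ii) and (iii) would also admit downward jumps.
Such non-monotone models are covered neither by the proof in \cite{TV16} nor by ours.

As in \cite{TV16}, the constant in \eqref{eq:Hoelder} is chosen after $\lambda$.
This is necessary, because the lowest $BL^2/(2\pi)$ eigenvalues lie in $[B,B+\lambda\|V_\omega\|_\infty]$.
\end{remark}

\section{Unique continuation principle}\label{sec:ucp}

Put $D_\pm=D_1\pm iD_2$.
Since $[D_1,D_2]=-iB$, we have $D_+D_-=H_{B,L}-B$.
If $\phi$ is real, smooth and periodic, then $\euler^{\phi}D_\pm\euler^{-\phi}=X+iY$ with the symmetric operators
\[
 X=D_1\mp\partial_2\phi,\qquad Y=\pm D_2+\partial_1\phi,
 \qquad\text{and}\qquad i[X,Y]=\Delta\phi\pm B .
\]
Inserting $h=\euler^\phi f$ in the identity $\|(X+iY)h\|^2=\|(X-iY)h\|^2+2\langle h,i[X,Y]h\rangle$ yields
\begin{equation}\label{eq:Carleman}
 \int\euler^{2\phi}|D_\pm f|^2\geq2\int(\Delta\phi-B)\,\euler^{2\phi}|f|^2
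\end{equation}
for smooth $f\in\cH_L^1$, and by density for all $f\in\cH_L^1$.

Let $\Gamma_L=\ZZ^2\cap\Lambda_{L-2}$.
Given points $x_j\in\Lambda_1(j)$, $j\in\Gamma_L$, and $r\in(0,1/2]$, we write $S_r=\bigcup_{j\in\Gamma_L}B(x_j,r)\subset\Lambda_L$.

\begin{lemma}\label{lem:ucp}
Let $K\geq1$ and $r\in(0,1/2]$.
There is $\gamma=\gamma(B,K,r)>0$ such that for all $L\in\NN_B$ with $L\geq3$, all choices of the points $x_j$, and all $\psi\in\cH_L^2$ with $|(H_{B,L}-B)\psi|\leq K|\psi|$ almost everywhere,
\[
 \int_{S_r}|\psi|^2\geq\gamma\|\psi\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\|\psi\|=1$, and set $\psi_1=D_-\psi$ and $\rho=K|\psi|^2+|\psi_1|^2$.
By assumption $|D_+\psi_1|\leq K|\psi|$, so that $K|D_-\psi|^2+|D_+\psi_1|^2\leq K\rho$.
Adding \eqref{eq:Carleman} for $\sqrt K\psi$ and for $\psi_1$ therefore gives
\begin{equation}\label{eq:q}
 \int q\rho\leq0,\qquad\text{where } q=(2\Delta\phi-2B-K)\,\euler^{2\phi}.
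\end{equation}

We choose $\phi$ such that $q\geq1$ outside $S_{r/2}$.
Let $Z=\{x_j:j\in\Gamma_L\}+L\ZZ^2$ and
\[
 \phi(x)=(B+K)\,\euler^{128/r^2}\sum_{z\in Z}G(x-z),\qquad G(x)=\euler^{-8|x|^2/r^2}.
\]
For $|x|\geq r/2$ we have $\Delta G=32r^{-2}(8|x|^2r^{-2}-1)\,G\geq G$.
Every $x\in\Lambda_L\setminus S_{r/2}$ satisfies $r/2\leq\dist(x,Z)\leq\frac52\sqrt2<4$.
Hence $\Delta\phi\geq B+K$ and $q\geq1$ on this set.
Moreover, the points of $Z$ lie in pairwise disjoint unit squares.
So $\phi$ and $\Delta\phi$ are bounded in terms of $B$, $K$ and $r$ alone, and $1-q\leq M$ with some $M=M(B,K,r)>0$.
Now \eqref{eq:q} implies
\begin{equation}\label{eq:rho}
 K\leq\int\rho\leq\int(1-q)\rho\leq M\int_{S_{r/2}}\big(K|\psi|^2+|\psi_1|^2\big).
\end{equation}

It remains to remove $\psi_1$.
Put $m=\|\psi\|_{L^2(S_r)}\leq1$ and note that $\|\psi_1\|^2=\langle\psi,D_+\psi_1\rangle\leq K$.
The periodic function $\eta=\min\{1,(2-2\dist(\cdot,Z)/r)_+\}$ equals $1$ on $S_{r/2}$, vanishes on $\Lambda_L\setminus S_r$, and has $|\nabla\eta|\leq2/r$.
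Thus
\[
 \int_{S_{r/2}}|\psi_1|^2\leq\langle D_-\psi,\eta\psi_1\rangle=\langle\psi,D_+(\eta\psi_1)\rangle\leq m\big(K+2\sqrt K/r\big).
\]
So the right hand side of \eqref{eq:rho} is at most $3MKm/r$, and we can take $\gamma=r^2/(3M)^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Wegner}}\label{sec:proof}

We first bound the effect of a perturbation supported in one disc.

\begin{theorem}\label{thm:trace}
Let $R,E_*,b,h>0$, $y\in\RR^2$, and $L\in\NN_B$ with $L>2R+2$.
Let $V$ and $w$ be bounded potentials on $\Lambda_L$ with $V\geq0$ and $0\leq w\leq b\chi_{B(y,R)}$, and put $H=H_{B,L}+V$.
If $g\colon\RR\to[0,h]$ is non-increasing, $1$-Lipschitz and zero on $[E_*,\infty)$, then
\[
 \Tr g(H)-\Tr g(H+w)\leq C_1h\log^2(2+b/h),
\]
where $C_1$ depends only on $B$, $E_*$ and $R$.
\end{theorem}

\begin{proof}
Let $P=\chi_{(-\infty,E_*]}(H)$ and regard $PHP$ and $PwP$ as matrices on $\Ran P$.
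Then $\Tr g(H)=\Tr g(PHP)$, and $\Tr g(H+w)\geq\Tr g(PHP+PwP)$ by the min-max principle.
Adding a non-negative rank one matrix of norm $s$ to a Hermitian matrix lowers $\Tr g$ by at most $\min\{s,h\}$.
Indeed, the eigenvalues increase by a total of $s$, which gives the bound $s$, and they interlace with the old ones, which gives the bound $h$.
We add the terms in the spectral decomposition of $PwP$ one at a time.
If $s_1,s_2,\dots$ are its eigenvalues and $n(s)=\#\{k:s_k>s\}$, we obtain
\begin{equation}\label{eq:rankone}
 \Tr g(H)-\Tr g(H+w)\leq\sum_k\min\{s_k,h\}=\int_0^hn(s)\,\drm s .
\end{equation}

To bound $n(s)$, define
\[
 \kappa=\log(2+b/s),\qquad d(x)=\dist(x,y+L\ZZ^2),\qquad
 \zeta=\big(\euler^{\kappa(R+1-d)}-1\big)_+ .
\]
Then $\zeta$ is periodic, $|\nabla\zeta|\leq\kappa(\zeta+1)$, and $w\leq s\zeta^2$.
Hence $P\zeta^2P$ has $n(s)$ orthonormal eigenvectors $\psi_k\in\Ran P$ with eigenvalues $\sigma_k^2$, where $\sigma_k>1$.
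The functions $e_k=\zeta\psi_k/\sigma_k$ are orthonormal as well.
Integration by parts (the IMS formula) and $V\geq0$ give
\[
 \|D(\zeta\psi_k)\|^2\leq\operatorname{Re}\langle\zeta^2\psi_k,H\psi_k\rangle+\|\psi_k\nabla\zeta\|^2 .
\]
Since $H\psi_k\in\Ran P$, the first term on the right equals $\sigma_k^2\langle\psi_k,H\psi_k\rangle\leq\sigma_k^2E_*$.
The second is at most $\kappa^2(\sigma_k+1)^2\leq4\kappa^2\sigma_k^2$.
Therefore
\[
 \|De_k\|^2\leq E_*+4\kappa^2 .
\]

We use $\Lambda_L(y)$ as period cell.
In it, $\zeta$ vanishes outside $B(y,R+1)$.
So the functions $f_k(x)=\euler^{-iA(y)\cdot x}\chi_{B(y,R+1)}(x)\,e_k(x)$ belong to $H^1(\RR^2)$ and are orthonormal in $L^2(\RR^2)$.
Because $|A(x)-A(y)|=B|x-y|/2$, they satisfy
\[
 \|\nabla f_k\|_{L^2(\RR^2)}\leq p:=\sqrt{E_*+4\kappa^2}+\tfrac B2\,(R+1).
\]
For their unitary Fourier transforms, the inequalities of Chebyshev and Bessel yield
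\[
 \int_{|\xi|\leq2p}|\hat f_k(\xi)|^2\,\drm\xi\geq\frac34
 \qquad\text{and}\qquad
 \sum_k|\hat f_k(\xi)|^2\leq\frac{\pi(R+1)^2}{(2\pi)^2}.
\]
Thus $\frac34n(s)\leq(R+1)^2p^2$.
As $\kappa\geq\log2$, it follows that $n(s)\leq C_2\log^2(2+b/s)$ with $C_2=C_2(B,E_*,R)$.
The theorem now follows from \eqref{eq:rankone}, since $\log(2+b/s)\leq\log(2+b/h)+\log(h/s)$ for $s\leq h$, and $\int_0^h\log^2(h/s)\,\drm s=2h$.
\end{proof}

It remains to increase all $\omega_j$ by a small amount and to average.

\begin{proof}[Proof of Theorem~\ref{thm:Wegner}]
We may assume $r\leq1/2$.
Choose $R\geq1$ with $\operatorname{supp}u\subset B(0,R)$, and $L_0\in\NN_B$ with $L_0>2R+2$.
Parameters $t>\omega_+$ do not occur in the model, so we are free to redefine
\[
 u_t=u_{\omega_+}+(t-\omega_+)\,C_u\chi_{B(0,r)},\quad x_0(t)=0
 \qquad\text{for }\omega_+<t\leq\omega_++1 .
\]
Then (iii) and \eqref{eq:increment} hold on $[\omega_-,\omega_++1]$.
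For parameters in this range we have $0\leq u_t\leq u_\infty\chi_{B(0,R)}$ and $0\leq V_\omega\leq V_\infty$, where $u_\infty=\|u\|_\infty+C_u$ and $V_\infty=(2R+1)^2u_\infty$.
Put $E_*=|E_0|+B$, and take $\gamma$ from Lemma~\ref{lem:ucp} with $K=1+B+E_*+\lambda_0V_\infty$.

Let $I$ have endpoints $a$ and $a+\epsilon$, where $0<\epsilon\leq B/2$, so that $a+2\epsilon\leq E_*$.
Define
\[
 g(E)=\min\{2\epsilon,(a+2\epsilon-E)_+\},\qquad F(\omega)=\Tr g(H_{B,L}^\omega).
\]
The function $F$ is non-increasing in each $\omega_j$.
Fix $\delta\in(0,1]$ with $\beta:=\lambda C_u\gamma\delta\leq\epsilon$, and write $\omega+\delta=(\omega_j+\delta)_{j\in\ZZ^2}$.
We claim that
\begin{equation}\label{eq:lift}
 \beta\Tr\chi_I(H_{B,L}^\omega)\leq F(\omega)-F(\omega+\delta).
\end{equation}
Let $U=\lambda(V_{\omega+\delta}-V_\omega)\geq0$, and let $E_k(s)$, $k\geq 1$, be the $k$-th eigenvalue of $H_{B,L}^\omega+sU$ for $s\in[0,1]$.
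It is Lipschitz and non-decreasing in $s$.
By the Hellmann--Feynman formula, for almost every $s$ there is a normalized eigenfunction $\psi$ for $E_k(s)$ with $E_k'(s)=\langle\psi,U\psi\rangle$.
If $E_k(s)\leq E_*$, then $\psi$ satisfies the assumption of Lemma~\ref{lem:ucp}, because $0\leq\lambda V_\omega+sU\leq\lambda_0V_\infty$.
We use \eqref{eq:increment} and then, for each $t$, hypothesis (iii) and the lemma with $x_j=j+x_0(\omega_j+t)$.
This gives
\[
 E_k'(s)\geq\lambda\int_0^\delta\sum_{j\in\Gamma_L}\big\langle\psi,\dot u_{\omega_j+t}(\cdot-j)\,\psi\big\rangle\,\drm t\geq\lambda C_u\gamma\delta=\beta .
\]
So if $E_k(0)\in I$, then $E_k(1)>E_*$ or $E_k(1)\geq E_k(0)+\beta$.
In both cases $g(E_k(0))-g(E_k(1))\geq\beta$, since $\beta\leq\epsilon$.
For all other $k$ this difference is non-negative, and summing over $k$ proves \eqref{eq:lift}.

At most $(L+2R+1)^2\leq4L^2$ coordinates of $\omega$ influence $F$.
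Increasing them by $\delta$ one after the other, we write the right hand side of \eqref{eq:lift} as a sum of at most $4L^2$ terms $\Phi_j(\omega_j)-\Phi_j(\omega_j+\delta)$.
Here $\Phi_j$ is $F$ as a function of the $j$-th coordinate, with each other coordinate frozen at $\omega_l$ or $\omega_l+\delta$.
In particular, the function $\Phi_j$ is non-increasing and independent of $\omega_j$.
Averaging over $\omega_j$ first, we find
\begin{align*}
 \int\big(\Phi_j(t)-\Phi_j(t+\delta)\big)\,\drm\mu(t)
 &\leq\|\nu_\mu\|_\infty\Big(\int_{\omega_-}^{\omega_-+\delta}\Phi_j(t)\,\drm t-\int_{\omega_+}^{\omega_++\delta}\Phi_j(t)\,\drm t\Big)\\
 &\leq\|\nu_\mu\|_\infty\,\delta\,\big(\Phi_j(\omega_-)-\Phi_j(\omega_++\delta)\big).
\end{align*}
The last difference is bounded by Theorem~\ref{thm:trace} with $w=\lambda(u_{\omega_++\delta}-u_{\omega_-})(\cdot-j)$, $y=j$, $b=\lambda u_\infty$ and $h=2\epsilon$.
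When we take the expectation of \eqref{eq:lift}, the factor $\delta$ cancels and we are left with
\[
 \EE\big[\Tr\chi_I(H_{B,L}^\omega)\big]
 \leq\frac{8C_1\|\nu_\mu\|_\infty}{C_u\gamma}\,\frac{\epsilon}{\lambda}\,\log^2\Big(2+\frac{\lambda u_\infty}{2\epsilon}\Big)L^2 .
\]
Absorbing $u_\infty/2$ into the constant gives \eqref{eq:Wegner}.
Since $\epsilon^{1-\theta}\log^2(2+\lambda/\epsilon)$ is bounded on $(0,B/2]$, we get \eqref{eq:Hoelder} for $|I|>0$.
The case $I=\{E\}$ follows by letting $\epsilon\to0$ in $[E-\epsilon,E]$.
\end{proof}

\begin{remark}
We close with two comments on the scope of the argument.
The fact that $u_t$ is a dilate of $u$ played no role.
Any jointly measurable, uniformly bounded family $u_t\geq0$ with supports in a fixed disc can be used, provided that it satisfies (iii) and \eqref{eq:increment}.
On the other hand, the logarithm in \eqref{eq:Wegner} means that we do not obtain Lipschitz continuity of the IDS, which is known for alloy-type potentials \cite{CHK07}.
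\end{remark}

\end{document}
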